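\documentclass[11pt]{article}
\usepackage[a4paper,scale=0.82]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\step}[1]{\par\smallskip\underline{\emph{#1:}}\ }
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{result}{Main result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{The hysteretic limit of discrete forward-backward diffusion\\ with a general double-well potential}
\author{Claude}
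\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We identify the parabolic scaling limit of the lattice equation $\dot u_j=\Delta\Phi'(u_j)$ for an arbitrary double-well potential. Moving interfaces have so far been treated only for piecewise affine $\Phi'$ and well-prepared data with a single interface. We allow finitely many interfaces, which may change direction, annihilate, or border a microscopic phase mixture, and the initial data need only converge weakly.

We first show that the dynamics adds at most a bounded number of particles to the spinodal region, and that every limit solves a diffusion equation with relay hysteresis and continuous pressure. We then prove uniqueness, and hence convergence of the whole family, in two situations: for general potentials with Lipschitz data under a mild variation bound, and for the bilinear and trilinear potentials without any regularity of the data.
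\end{abstract}

{\small\noindent Keywords: \emph{forward-backward diffusion, lattice regularization, relay hysteresis, Stefan problem, entropy inequalities}\\
MSC (2020): 34A33, 35R25, 35R35, 74N20, 74N30}

{\small\tableofcontents}

\section{Introduction}

Diffusion equations whose diffusivity changes sign arise in models of phase transitions, in image processing and in population dynamics. Discretizing space is one of the simplest ways to give them a meaning, and it leads to the lattice equation
\begin{equation}\label{eq:lattice}
\dot u_j=\Delta p_j=p_{j+1}-2p_j+p_{j-1},\qquad p_j=\Phi'(u_j),\qquad j\in\Z,\quad t\ge0 .
\end{equation}
Here $\Phi$ is a double-well potential. Its derivative increases in the two \emph{phases} $u<u_*$ and $u>u^*$, which are separated by the \emph{spinodal interval} $[u_*,u^*]$, and it has a local maximum $p^*$ and a local minimum $p_*$. We call $p$ the pressure. In the variables $\tau=\eps^2t$ and $\xi=\eps j$, equation \eqref{eq:lattice} formally becomes
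\begin{equation}\label{eq:pde}
\partial_\tau U=\partial_\xi^2P,\qquad P=\Phi'(U).
\end{equation}
This equation is ill-posed, and the question is which solution the lattice selects as $\eps\to0$.

On the basis of simulations and formal arguments, Helmers and Herrmann \cite{HH13} proposed the following answer. Away from phase interfaces \eqref{eq:pde} holds, and $P$ is continuous across them. An interface $\xi=X(\tau)$ obeys the Stefan condition and a hysteretic flow rule,
\begin{equation}\label{eq:flow}
\dot X\,[U]+[\partial_\xi P]=0,\qquad P=p^*\ \text{ if }\dot X\,[U]<0,\qquad P=p_*\ \text{ if }\dot X\,[U]>0,
\end{equation}
where brackets denote jumps. The same law is expected for the viscous regularization \cite{Plo94,EP04}. Interfaces between pure phases are said to be of type~I. The simulations in \cite{HH13} also show interfaces of type~II, which border a region where the lattice oscillates between the phases. For these it was left open whether the pressure and the local phase fraction determine the evolution.

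For general $\Phi'$, the limit has been established only when all interfaces stand still \cite{GN11,BGN13}. Moving interfaces were treated in \cite{HH13} for the bilinear function $\Phi'(u)=u-\sgn u$, and in \cite{HH18}, the closest earlier work, for a trilinear one. Both papers consider a single interface of type~I with well-prepared data, and both superpose solutions of linear lattice equations. A time-discrete scheme for the bilinear case is analysed in \cite{HJ24}. For the limit problem itself, \cite{MTT09} proves local well-posedness for piecewise affine $\Phi'$, and \cite{Hil89,Vis06} develop an $L^1$-theory of parabolic equations with hysteresis, which applies when the two stable branches are parallel.

In this paper we remove the restrictions to piecewise affine nonlinearities, to a single interface, and to type~I. We write $\la\in[0,1]$ for the local fraction of the phase $u>u^*$. The precise statements are Theorems~\ref{thm:blocks}, \ref{thm:limit} and \ref{thm:unique}.

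\begin{result}
Let $\Phi'$ be any bistable function. Suppose that the initial data are bounded, consist of at most $K$ blocks of pure or mixed phases, and contain a vanishing fraction of spinodal particles (Assumptions~\ref{ass:phi} and \ref{ass:data}).
\begin{enumerate}
\item \emph{Microscopic structure:} At any time, at most $2K$ particles are spinodal without having been so initially.
\item \emph{Macroscopic evolution:}
\begin{enumerate}
\item \emph{Convergence:} Along subsequences, the lattice pressure converges strongly to a function $P$ that is continuous for $\tau>0$.
\item \emph{Limit dynamics:} The phase fraction is the output of a relay with input $P$ and thresholds $p_*,p^*$. The mean density $U$ is determined by $P$ and $\la$, and $\partial_\tau U=\partial_\xi^2P$.
\item \emph{Uniqueness:} The whole family converges if $\Phi'$ is bilinear or trilinear. For general $\Phi'$ it converges if the initial phase fraction is a step function and the initial pressure is Lipschitz and, for instance, piecewise monotone. The limit then has finitely many Lipschitz interfaces governed by \eqref{eq:flow}, and it is unique for all times, also after collisions.
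\end{enumerate}
\end{enumerate}
\end{result}

This confirms the model of \cite{HH13} for general potentials, and shows that in the cases under 2(c) no further macroscopic quantity is needed to describe interfaces of type~II. Some questions remain open. For general $\Phi'$ and rougher data we obtain convergence only along subsequences. Two examples in \S\ref{sec:examples} show that neither the bound on the number of blocks nor the smallness of the spinodal fraction can be dropped, but we do not know whether $o(1/\eps)$ blocks could be allowed. We also do not describe the initial decomposition of spinodal data.

The proof has three ingredients. First, the set where $p_j>p^*$ cannot nucleate, and only its neighbours can leave the lower phase. Planar arguments in the spirit of the lap number \cite{Mat82} then extend the sequentiality of phase transitions, observed in \cite{HH13,HH18}, to any number of interfaces. Second, the entropy inequalities of \cite{Plo94,EP04,HH13} contain a term that stems from the spinodal branch and obstructs a maximum principle at levels between $p_*$ and $p^*$. We prove that this term is dissipated at the interface. Continuity of $P$ then follows from a quadratic functional that resembles the interaction potential of \cite{Gli65}. Third, Hilpert's inequality \cite{Hil89} is not available if the stable branches are not parallel. We replace it by an $L^1$-estimate in frames that move with the interfaces.

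The paper is structured as follows. In \S\ref{sec:setting} we fix the assumptions and formulate the limit model. The microscopic dynamics are studied in \S\ref{sec:blocks} and \S\ref{sec:count}, and the passage to the limit occupies \S\ref{sec:compact}--\S\ref{sec:limit}. Uniqueness is proved in \S\ref{sec:unique} with the help of Appendix~\ref{sec:kato}.

\section{Setting and effective evolution equations}\label{sec:setting}

\subsection{Nonlinearities and initial data}

\begin{assumption}[bistable nonlinearity]\label{ass:phi}
There are $u_*\le u^*$ and $p_*<p^*$ with the following properties.
\begin{enumerate}
\item $\Phi'$ is an increasing bijection from $(-\infty,u_*)$ onto $(-\infty,p^*)$ and from $(u^*,\infty)$ onto $(p_*,\infty)$. It is Lipschitz on bounded subsets of either phase, and the inverse functions $\beta_-$ and $\beta_+$ are locally Lipschitz on their open domains.
\item On $[u_*,u^*]$, the function $\Phi'$ is Borel and takes values in $[p_*,p^*]$.
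\end{enumerate}
\end{assumption}

This covers smooth double wells, for which $\Phi''$ vanishes at $u_*$ and $u^*$, as well as the nonlinearities of \cite{HH13,HH18}. We extend the inverses continuously by $\beta_-(p)=u_*$ for $p\ge p^*$ and $\beta_+(p)=u^*$ for $p\le p_*$, and set $u_\#=\beta_-(p_*)$ and $u^\#=\beta_+(p^*)$. Then $\Phi'(u)>p^*$ is equivalent to $u>u^\#$, and $\Phi'(u)<p_*$ to $u<u_\#$. The setting is invariant under reflection of $u$ and of $j$, so we often treat only one of two symmetric cases. We write $z^\pm=\max\{\pm z,0\}$.

A \emph{solution} of \eqref{eq:lattice} is bounded on bounded time intervals, has absolutely continuous components, and satisfies the equation almost everywhere. If $\Phi'$ is locally Lipschitz, it exists and is unique for all bounded data. If $\Phi'$ is discontinuous, our results hold for every solution, in particular for those constructed in \cite{HH13}.

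Let $L$ be a Lipschitz constant of both stable branches on a sufficiently large bounded set. If $m\ge u^\#$ is an upper bound for the data, then $w_j=(u_j-m)^+$ satisfies $\dot w_j\le L(w_{j-1}+w_{j+1})$ and therefore vanishes. The same holds for lower bounds. Hence $|u_j|$ and $|p_j|$ are bounded for all times by a constant $M$ that depends only on $\Phi'$ and $\sup_j|u_j(0)|$.

\begin{definition}[blocks]
An interval in $\Z$ is a \emph{block} of type $+$, $-$ or $0$ if all its particles satisfy
\[
u_j>u^*,\qquad u_j<u_*,\qquad\text{or}\qquad u_\#\le u_j\le u^\#,
\]
respectively. A state \emph{consists of $K$ blocks} if $\Z$ can be partitioned into $K$ blocks.
\end{definition}

Given a solution for each $\eps$, we define $U_\eps(\tau,\xi)=u_j(\tau/\eps^2)$ for $\xi\in[\eps j,\eps j+\eps)$, and likewise $P_\eps$. The phase indicator is $\la_\eps=\ind_{\{U_\eps>u^*\}}$.

\begin{assumption}[macroscopic initial data]\label{ass:data}\hfill
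\begin{enumerate}
\item The data are uniformly bounded and consist of at most $K$ blocks, with $K$ independent of $\eps$.
\item The indicator function of $\{u_*\le U_\eps(0,\cdot)\le u^*\}$ tends to $0$ in $L^1_\loc(\R)$.
\item $U_\eps(0,\cdot)\to U_0$ and $\la_\eps(0,\cdot)\to\la_0$ weakly$*$ in $L^\infty(\R)$.
\end{enumerate}
\end{assumption}

The last condition always holds along a subsequence. The data may oscillate arbitrarily inside each block, and in a block of type $0$ the two phases may be arranged in any pattern.

\subsection{The limit model}

We call $(p,\la)\in\R\times[0,1]$ \emph{admissible} if $\la=1$ in case $p>p^*$ and $\la=0$ in case $p<p_*$. For such pairs the mean density is the continuous function
\[
B(p,\la)=(1-\la)\beta_-(p)+\la\beta_+(p).
\]
We also need the following extension of this relation to all pairs:
\[
b(p,\la)=\begin{cases}\beta_-(p)&\text{for }p<p_*,\\ B(p,\la)&\text{for }p_*\le p\le p^*,\\ \beta_+(p)&\text{for }p>p^*.\end{cases}
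\]
The function $b$ agrees with $B$ on admissible pairs, is strictly increasing in $p$, and is affine in $\la$. Consequently $\pi(u,\la)=\sup\{p:b(p,\la)\le u\}$ is continuous. We set $P_0=\pi(U_0,\la_0)$. One checks block by block that $(P_0,\la_0)$ is admissible and that $U_0=b(P_0,\la_0)$.

Let $\varrho_r\ge0$ be a standard mollifier supported in $[-r,r]$, and suppose that $U=b(P,\la)$. If $k_1\le P\le k_2$ on $[\xi-r,\xi+r]$, we may average the inequalities $b(k_1,\la)\le U\le b(k_2,\la)$, since $b$ is affine in $\la$. This gives
\begin{equation}\label{eq:moll}
\big|P-\pi(\varrho_r*U,\varrho_r*\la)\big|(\xi)\le\osc_{[\xi-r,\xi+r]}P .
\end{equation}

\begin{definition}[hysteretic solution]\label{def:sol}
A pair $(P,\la)$ is a \emph{hysteretic solution} with data $(U_0,\la_0)$ if the following holds.
\begin{enumerate}
\item $P$ is bounded and continuous on $(0,\infty)\times\R$ with $\partial_\xi P\in L^2_\loc([0,\infty)\times\R)$, and $\la\in C([0,\infty);L^1_\loc(\R))$ with $\la(0)=\la_0$.
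\item $U=B(P,\la)$ is a weak solution of $\partial_\tau U=\partial_\xi^2P$ with $U(0)=U_0$.
\item For every $\tau>0$ and almost every $\xi$ we have the \emph{relay rule}
\begin{equation}\label{eq:relay}
\la(\tau,\xi)=\begin{cases}
1&\text{if $P(s,\xi)>p^*$ and $P(\cdot,\xi)\ge p_*$ on $[s,\tau]$ for some $s\in(0,\tau]$},\\
0&\text{if $P(s,\xi)<p_*$ and $P(\cdot,\xi)\le p^*$ on $[s,\tau]$ for some $s\in(0,\tau]$},\\
\la_0(\xi)&\text{otherwise}.
\end{cases}
\end{equation}
\end{enumerate}
We speak of a \emph{Lipschitz solution} if in addition $\partial_\xi P$ is bounded.
\end{definition}

By \eqref{eq:relay}, the pair $(P,\la)$ is admissible, and $\la$ is locally nondecreasing in time on $\{P>p_*\}$ and locally nonincreasing on $\{P<p^*\}$. This is the flow rule in \eqref{eq:flow}, and the Stefan condition is contained in the weak equation. By \eqref{eq:moll}, the pressure of a Lipschitz solution is continuous up to $\tau=0$.

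\subsection{The role of the assumptions}\label{sec:examples}

Suppose first that $\Phi'$ is trilinear with $\Phi'(u)=-\kappa u$ on the spinodal interval. For small $a$, the function $u_j=a\exp(2\kappa(1-\cos\eps)t)\cos(\eps j)$ solves \eqref{eq:lattice} for a positive macroscopic time and forms a single block. Its limit pressure stays in $(p_*,p^*)$ and solves a backward heat equation, so it does not belong to a hysteretic solution. The second condition in Assumption~\ref{ass:data} is therefore needed.

Now let $\Phi'$ be continuously differentiable, so that $\Phi''(u_*)=0$. For $\bar v$ slightly larger than $u_*$ we have $m:=\bar v+\beta_+(\Phi'(\bar v))>u_*+u^\#$. Two-periodic states with values $v$ and $m-v$ evolve by $\dot v=2\Phi'(m-v)-2\Phi'(v)$. The right-hand side is positive for $v\le u_*$ and vanishes at $\bar v$. If $v(0)<u_*$, then no particle is spinodal initially, but after a finite microscopic time every second particle is spinodal forever. Hence some restriction on the number of blocks is needed as well.

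\section{Rigorous analysis for general double-well potentials}

\subsection{Persistence of the block structure}\label{sec:blocks}

For a solution of \eqref{eq:lattice} we define
\[
S^+=\{(t,j):u_j(t)>u^\#\},\qquad S^-=\{(t,j):u_j(t)<u_\#\}.
\]
A \emph{path} is a finite concatenation of segments $[s,s']\times\{j\}$, traversed forward in time, and of \emph{steps} from $(s,j)$ to $(s,j\pm1)$. If two paths on the same time interval exchange their order, they have a common point that is an endpoint of a step of one of them.

\begin{lemma}[no nucleation]\label{lem:paths}
Let $0\le t_0\le t_1$.
\begin{enumerate}
\item Every point $(t_1,j)\in S^\pm$ is the end of a path in $S^\pm$ that starts at time $t_0$.
\item If $u_j(t_0)<u_*$ and no neighbour of $j$ is in $S^+$ during $[t_0,t_1]$, then $u_j<u_*$ on $[t_0,t_1]$. The symmetric statement holds for $u_j>u^*$ and $S^-$.
\end{enumerate}
\end{lemma}

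\begin{proof}
Let $N$ be the set of points in $S^+$ with $t\ge t_0$ that are not reached by such a path, and put $w=\ind_N\,(u-u^\#)$. If $(t,j)\in N$, there is $t'\in[t_0,t)$ with $u_j(t')=u^\#$ and $(t',t]\times\{j\}\subset N$. During $(t',t]$, any neighbour of $j$ that lies in $S^+$ also lies in $N$, so $\Delta p_j\le2L\sup_iw_i$. Thus $\sup_iw_i(t)\le2L\int_{t_0}^t\sup_iw_i\dd s$, and Gronwall's lemma shows that $N$ is empty.

In the second statement we have $\dot u_j\le2(p^*-p_j)\le2L(u_*-u_j)$ as long as $u_j<u_*$, so $u_*$ is not reached.
\end{proof}

\begin{theorem}[persistence of blocks]\label{thm:blocks}
If $u(0)$ consists of $K$ blocks, then $u(t)$ consists of at most $3K$ blocks for every $t\ge0$. Moreover, at most $2K$ particles are spinodal at time $t$ but not at time $0$.
\end{theorem}

\begin{proof}
Let $J_1<\dots<J_K$ be the initial blocks. A path that starts at time $0$ in $J_i$ is called \emph{proper} if both endpoints of each step lie in $S^+\cup S^-$, and if it avoids $S^-$, $S^+$, or both, according to whether $J_i$ has type $+$, $-$, or $0$.

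Every point $(t,j)$ is the end of a proper path. If $j$ has never been in $S^+\cup S^-$, we take the constant path. Otherwise there is $s\le t$ such that, say, $(s,j)\in S^+$ and $[s,t]\times\{j\}$ avoids $S^-$, and we extend a path from Lemma~\ref{lem:paths} by this segment. Let the \emph{colour} $c(t,j)$ be the least $i$ for which a proper path leads from $J_i$ to $(t,j)$.

\step{The colour is nondecreasing in $j$}
Suppose that $j<j'$ and $c(t,j)>c(t,j')$. The corresponding paths exchange their order, so they meet in a point of $S^+\cup S^-$, say of $S^+$. Then both start in blocks of type $+$. Following the second path up to the common point and the first one afterwards, we obtain a proper path from $J_{c(t,j')}$ to $(t,j)$. This contradicts the definition of $c(t,j)$.

\step{Interior sites}
The colours thus divide $\Z$ into at most $K$ intervals. Suppose that $j-1$, $j$ and $j+1$ all have colour $i$ at time $t$. If $J_i$ has type $0$, then none of the three sites has ever been in $S^+\cup S^-$. Hence $u_\#\le u_j(t)\le u^\#$, and by Lemma~\ref{lem:paths} the particle has not left its phase if it started in one.

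If $J_i$ has type $+$, we claim that $u_j(t)>u^*$. Suppose not. The final segment of a proper path from $J_i$ to $(t,j)$ begins at a point where $u_j>u^*$, and it avoids $S^-$. So it contains a time $s_1$ such that $u_j(s_1)>u^*$ and $[s_1,t]\times\{j\}$ avoids $S^+\cup S^-$. By Lemma~\ref{lem:paths}, a neighbour, say $j+1$, is in $S^-$ at some time $s\in[s_1,t]$. A proper path from $J_i$ to $(t,j+1)$ cannot enter or leave the site $j$ during $[s_1,t]$, and it avoids $(s,j+1)$. At time $s$ it is therefore to the right of $j+1$. The path in $S^-$ from time $0$ to $(s,j+1)$ meets neither of the two proper paths, so it starts between them, in $J_i$. This is impossible for a block of type $+$.

Type $-$ is symmetric. Both assertions follow, since there are at most $2K$ non-interior sites and a single site is always a block.
\end{proof}

\subsection{Upper bounds for the number of phase transitions}\label{sec:count}

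We use the entropies
\[
G_\kappa(u)=\big|\{v>u:\Phi'(v)<\kappa\}\big|,\qquad\kappa\in\R,
\]
where $|\cdot|$ is Lebesgue measure. Their balance law can be split along any path in $S^+$.

\begin{lemma}[discrete entropy balance]\label{lem:entropy}
Let $\Delta k_j=0$ for all $j$, and set $g_j=G_{k_j}(u_j)$ and $q_j=(k_j-p_j)^+$. Then $d_j:=\Delta q_j-\dot g_j\ge0$. Let further $\chi_j(t)$ be the indicator of the sites strictly to the left, or of those strictly to the right, of a path in $S^+$. If $k_{j-1},k_j,k_{j+1}\le p^*$, then $\chi_jg_j$ is absolutely continuous and
\begin{equation}\label{eq:split}
0\le\Delta(\chi q)_j-\tfrac{\mathrm d}{\mathrm dt}(\chi_jg_j)\le d_j .
\end{equation}
\end{lemma}

\begin{proof}
By the chain rule, $\dot g_j=\ind_{\{p_j<k_j\}}\Delta(k-p)_j\le\Delta q_j$. Where $k\le p^*$, both $g$ and $q$ vanish on the path, so $\chi_jg_j$ does not jump. The middle term in \eqref{eq:split} equals $d_j$ if $\chi_j=1$, and it vanishes on the other side of the path. On the path it equals $q_{j-1}$ or $q_{j+1}$, while $d_j=q_{j-1}+q_{j+1}$.
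\end{proof}

\begin{lemma}[number of phase transitions]\label{lem:count}
Suppose that $u(0)$ consists of $K$ blocks and let $t_0<t_1$. At most $CK(1+\sqrt{t_1-t_0})$ particles are in one of the phases at time $t_0$ and leave it during $[t_0,t_1]$. The constant $C$ depends only on $\Phi'$ and $M$.
\end{lemma}

\begin{proof}
It suffices to count the particles that leave the lower phase in one block $J$ of type $-$ or $0$ at time $t_0$. By Lemma~\ref{lem:paths}, the sites of $J$ that visit $S^+$ form at most two intervals, which are reached by paths from the left and from the right of $J$. At most two further sites can leave the lower phase.

Let $I\subset J$ be a finite interval such that a path in $S^+$ starts to the left of $I$ at time $t_0$ and arrives at its right end at a time $t\le t_1$. Put $n=\lceil\sqrt{t_1-t_0}\,\rceil$ and $\psi_j=\min\{1,\operatorname{dist}(j,\Z\setminus I)/n\}$, so that $\sum_j|\Delta\psi_j|\le4/n$. We apply the first inequality in \eqref{eq:split} with $k\equiv p^*$ to the left side of the path. On $I$ we have $\chi g=0$ at time $t_0$ and $\chi g=g$ at time $t$, so $\sum_j\psi_jg_j(t)\le Cn$. Since $u^\#-u\le CG_{p^*}(u)$ for $|u|\le M$, equation \eqref{eq:lattice} yields
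\[
\sum_j\psi_j\big(u^\#-u_j(t_0)\big)\le\sum_j\psi_j\big(u^\#-u_j(t)\big)+Cn\le Cn .
\]
All terms on the left are nonnegative, and $u^\#-u_j\ge u^\#-u_*>0$ in the lower phase. Hence $I$ contains at most $Cn$ particles of this phase at time $t_0$.
\end{proof}

\subsection{Macroscopic compactness results}\label{sec:compact}

From now on Assumption~\ref{ass:data} is in force. By Theorem~\ref{thm:blocks}, the set of spinodal sites has locally vanishing measure as $\eps\to0$, uniformly in time. We use this without further mention.

\begin{lemma}[compactness]\label{lem:compact}
Every sequence $\eps\to0$ has a subsequence along which
\begin{equation}\label{eq:conv}
U_\eps(\tau)\to U(\tau),\quad\la_\eps(\tau)\to\la(\tau)\quad\text{weakly$*$},\qquad P_\eps\to P\quad\text{in }L^2_\loc([0,\infty)\times\R),
\end{equation}
where the first two limits are locally uniform in $\tau\ge0$. The pair $(P,\la)$ is admissible, $U=B(P,\la)$ solves $\partial_\tau U=\partial_\xi^2P$ with $U(0)=U_0$, and $\partial_\xi P\in L^2_\loc([0,\infty)\times\R)$. Moreover,
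\begin{equation}\label{eq:holder}
\|\la(\tau)-\la(\tau')\|_{L^1(\R)}\le CK|\tau-\tau'|^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{eq:lattice} and Lemma~\ref{lem:count} show that $U_\eps$ and $\la_\eps$ are asymptotically equicontinuous in time with respect to the weak$*$ topology. This gives the first two limits and \eqref{eq:holder}. The identity
\[
\frac{\mathrm d}{\mathrm dt}\sum_j\psi_j\Phi(u_j)+\sum_j\frac{\psi_j+\psi_{j+1}}2(p_{j+1}-p_j)^2=\frac12\sum_jp_j^2\,\Delta\psi_j,
\]
with $\psi_j=\psi(\eps j)$ for a smooth cutoff $\psi$, bounds the spatial difference quotient of $P_\eps$ in $L^2_\loc([0,\infty)\times\R)$. We have $U_\eps=b(P_\eps,\la_\eps)$ away from the spinodal sites. The argument for \eqref{eq:moll} and the continuity of $\pi$ therefore give
\[
\limsup_{\eps\to0}\big\|P_\eps-\pi(\varrho_r*U_\eps,\varrho_r*\la_\eps)\big\|_{L^2(\Omega)}\le C_\Omega\,r
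\]
for bounded sets $\Omega$. For fixed $r$ the mollified fields converge locally uniformly, so $P_\eps$ is a Cauchy sequence in $L^2(\Omega)$. We can now pass to the limit in \eqref{eq:lattice}, in $U_\eps=B(P_\eps,\la_\eps)$, and in $(1-\la_\eps)(P_\eps-p^*)^+=\la_\eps(P_\eps-p_*)^-=0$, because these relations are affine in $\la_\eps$.
\end{proof}

\begin{lemma}[initial trace]\label{lem:trace}
For any limit from Lemma~\ref{lem:compact}, and for any hysteretic solution, we have
\[
\frac1\tau\int_0^\tau\|P(s)-P_0\|^2_{L^2(I)}\dd s\to0\qquad\text{as }\tau\to0
\]
on every bounded interval $I$.
\end{lemma}

\begin{proof}
Let $r=\sqrt\tau$, and let $e(\tau)\to0$ be the $L^2$-norm of $\partial_\xi P$ on the product of $(0,\tau)$ with a neighbourhood of $I$. The equation gives $\|\varrho_r*(U(s)-U_0)\|_{L^2(I)}\le Ce(\tau)$ for $s\le\tau$. Since $\la(s)\to\la_0$ in $L^1_\loc$, the functions $\pi(\varrho_r*U(s),\varrho_r*\la(s))$ tend to $P_0$ in $L^2(I)$, uniformly in $s\le\tau$. By \eqref{eq:moll}, their squared distance from $P(s)$ has time average at most $Ce(\tau)^2$.
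\end{proof}

\subsection{Entropy inequalities without spinodal contributions}\label{sec:entropy}

The following result is the central step. Its statement involves only the stable branches of $\Phi'$.

\begin{theorem}[sharp entropy inequalities]\label{thm:entropy}
Let $k=k(\xi)$ be a nonconstant affine function or a constant in $(p_*,p^*)$. Then every limit from Lemma~\ref{lem:compact} satisfies
\begin{equation}\label{eq:K}
\partial_\tau\big(U-b(k,\la)\big)^\pm\le\partial_\xi^2(P-k)^\pm
\end{equation}
in the sense of distributions on $(0,\infty)\times\R$.
\end{theorem}

\begin{proof}
By symmetry we consider the lower sign, and write $V=(b(k,\la)-U)^+$ and $Q=(k-P)^+$.

\step{The spinodal term}
Set $s(\kappa)=G_\kappa(u_*)$ for $p_*<\kappa\le p^*$ and $s(\kappa)=0$ otherwise. For a non-spinodal value $u$ with phase indicator $\la\in\{0,1\}$ we have
\begin{equation}\label{eq:G}
G_\kappa(u)=\big(b(\kappa,\la)-u\big)^++s(\kappa)(1-\la).
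\end{equation}
Let $G_\eps$, $Q_\eps$, $D_\eps$ be the macroscopic versions of $g$, $q$, $\eps^{-2}d$ from Lemma~\ref{lem:entropy} with $k_j=k(\eps j)$, and abbreviate $s=s(k(\xi))$. By \eqref{eq:conv} and \eqref{eq:G}, $G_\eps$ converges weakly to $V+s(1-\la)$. Here we use that $b(k,0)-b(P,0)$ and $b(k,1)-b(P,1)$ have the same sign. Hence $D_\eps$ converges vaguely to the measure
\[
D=\partial_\xi^2Q-\partial_\tau\big(V+s(1-\la)\big)\ge0 .
\]
An increase of $\la$ acts as a source for $V$, and we must show that $D$ compensates it.

\step{The swept region}
Fix $\tau_0>0$ and partition the lattice at this time into at most $3K$ blocks. On blocks of type $+$ we set $T_\eps=\tau_0$. Elsewhere, $T_\eps(\xi)\in[\tau_0,\infty]$ is the infimum of the macroscopic times $\tau\ge\tau_0$ at which the site of $\xi$ is in $S^+$. By Lemma~\ref{lem:paths}, $T_\eps$ is first nondecreasing and then nonincreasing on each block. After passing to a further subsequence, the types of the blocks are fixed, their endpoints converge in $[-\infty,\infty]$, and by Helly's theorem $T_\eps$ converges pointwise to a piecewise monotone function $T$. We claim that for $\tau_0\le\tau<\tau'$,
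\begin{equation}\label{eq:T}
\la(\tau)=1\ \text{ a.e.\ on }\{T=\tau\},\qquad\la(\tau')\le\la(\tau)\ \text{ a.e.\ on }\{T>\tau'\}.
\end{equation}
Indeed, Lemma~\ref{lem:count} bounds the integral of $1-\la(\max\{\tau-\delta,\tau_0\})$ over $\{T=\tau\}$ by $CK\sqrt\delta$, and we let $\delta\to0$. The second claim follows from the second part of Lemma~\ref{lem:paths}, since $\{T_\eps>\tau'\}$ consists of boundedly many intervals.

Define $n_\eps=(1-\la_\eps)\ind_{\{\tau<T_\eps\}}$ and $n=(1-\la)\ind_{\{\tau<T\}}$. By \eqref{eq:T} and \eqref{eq:holder}, $n_\eps(\tau)\to n(\tau)$ weakly$*$ for each $\tau\ge\tau_0$, the function $n$ is continuous in time with values in $L^1_\loc$, and $n+\ind_{\{\tau\ge T\}}$ is nondecreasing in time. So $\partial_\tau n$ is a Radon measure that gives no mass to time slices. Its negative part is bounded by the image of Lebesgue measure under $\xi\mapsto(T(\xi),\xi)$. On $(\tau_0,\infty)\times\R$ we now consider
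\[
\bar V=V+s(1-\la-n),\qquad\nu=\partial_\xi^2Q-\partial_\tau\bar V=D+s\,\partial_\tau n,
\]
and we shall prove that $\nu\ge0$.

\step{Localization}
Suppose that $\nu^-\ne0$. Since $\nu^-\le s\,(\partial_\tau n)^-$, we may discard countably many positions and countably many time slices. After a reflection if necessary, we find a bounded open interval $R$ and a compact set $E\subset R$ with the following properties.
\begin{enumerate}
\item For small $\eps$, the closure of $R$ lies in one block of type $-$ or $0$. On this closure $p_*<k<p^*$, and $T$ is nondecreasing.
\item At every $x\in E$ the function $T$ is continuous, $\tau_0<T(x)<\infty$, and $T(x')>T(x)$ for all $x'>x$ in $R$.
\item The compact set $\Gamma=\{(T(x),x):x\in E\}$ satisfies $\nu^-(\Gamma)>0=\nu^+(\Gamma)$.
\end{enumerate}
The last property comes from the Hahn decomposition and inner regularity.

Let $\bar V_\eps=G_\eps-s\,n_\eps$. By \eqref{eq:G} and Assumption~\ref{ass:phi} there is $c>0$ such that, at all non-spinodal sites in $R$,
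\begin{equation}\label{eq:a}
Q_\eps=a\,\bar V_\eps\quad\text{with}\quad0\le a\le L,\qquad\text{and with }a\ge c\ \text{ where }\tau<T_\eps .
\end{equation}

\step{A barrier for the dual equation}
Let $A(z)=L$ for $z<0$ and $A(z)=c$ for $z\ge0$. The function $H(y)=\int_y^\infty\exp(-z^2/4A(z))\dd z$ is bounded, decreasing and of class $C^2$, and it solves $AH''+\frac y2H'=0$. For $x\in E$, $\tau^*=T(x)$ and small $r,\delta>0$ we set
\[
h(\tau,\xi)=\bigg[\bigg(H\Big(\frac{\xi-x}{\sqrt{\tau^*+\delta-\tau}}\Big)-\frac{\zeta}{r^2}\bigg)^{+}\bigg]^3,\qquad\zeta=(\xi-x)^2+2L(\tau^*-\tau).
\]
Since $H''(y)$ has the sign of $y$, a direct computation gives
\begin{equation}\label{eq:dual}
\partial_\tau h+a\,\partial_\xi^2h\ge0\qquad\text{if }0\le a\le L\text{ and, in case }\xi>x,\ a\ge c .
\end{equation}
For $\tau\le\tau^*$, the function $h$ is bounded uniformly in $r$ and $\delta$ and is supported in $|\xi-x|\le Cr$. It satisfies $h\ge(H(0)/2)^3$ where $\xi\le x$ and $\zeta\le r^2H(0)/2$.

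Choose times $\tau_\eps\to\tau^*$ at which the site of $x$ is in $S^+$, and paths in $S^+$ from time $\tau_0$ to these points. For small $\eps$ the path cannot visit a given $x'>x$ in $R$, because $T(x')>\tau^*$. It therefore starts to the left of the block. In particular, $n_\eps$ vanishes in $R$ on the path and to its left. If $\chi_\eps$ indicates the right side of the path, we thus have $\chi_\eps G_\eps=\chi_\eps\bar V_\eps+s\,n_\eps$ in $R$.

Let $\tau_0<\tau'<\tau^*$, and let $\Delta_\eps$ be the rescaled discrete Laplacian. We multiply the second inequality in \eqref{eq:split} by $h$ and integrate over $[\tau',\tau_\eps]\times\R$. This gives
\[
\iint hD_\eps\ge\iint\chi_\eps\big(\bar V_\eps\,\partial_\tau h+Q_\eps\,\Delta_\eps h\big)+\iint s\,n_\eps\,\partial_\tau h+\int h\chi_\eps G_\eps\Big|_{\tau'}-\int h\chi_\eps G_\eps\Big|_{\tau_\eps}.
\]
The first term on the right has nonnegative lower limit by \eqref{eq:a} and \eqref{eq:dual}, since $T>\tau^*$ to the right of $x$. The third term is at least $\int h\,s\,n_\eps|_{\tau'}-o(1)$. The last integral extends only over $\xi>x$, so it is at most $C\sqrt\delta+o(1)$. We let $\eps\to0$, integrate by parts in time, and drop the nonnegative term $\int h\,s\,n|_{\tau^*}$. The result is
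\begin{equation}\label{eq:hnu}
\int_{[\tau',\tau^*]\times\R}h\dd\nu\ge-C\sqrt\delta .
\end{equation}

\step{Covering}
The restriction of $T$ to $E$ is strictly increasing and has a uniformly continuous inverse. Given $r$, we can therefore choose $\theta\le r^2$, independent of $x\in E$ and $\delta$, such that $\tau^*-\theta>\tau_0$ and $h\ge(H(0)/2)^3$ on the part of $\Gamma$ in the strip $\Sigma=[\tau^*-\theta,\tau^*]\times\R$. Letting $\delta\to0$ in \eqref{eq:hnu}, we get
\[
\nu^-(\Gamma\cap\Sigma)\le C\,\nu^+(\Gamma_r\cap\Sigma),
\]
where $\Gamma_r$ is the $Cr$-neighbourhood of $\Gamma$ and $C$ does not depend on $r$ or $x$. We cover $\Gamma$ by such strips, each time choosing the largest $\tau^*\in T(E)$ that does not exceed the lower end of the previous strip. Every point lies in at most two strips, so $\nu^-(\Gamma)\le2C\nu^+(\Gamma_r)$. As $r\to0$ the right-hand side tends to $2C\nu^+(\Gamma)=0$. This contradiction proves $\nu\ge0$.

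\step{Conclusion}
We have $\bar V\ge V$, and $\bar V-V\to0$ in $L^1_\loc$ as $\tau\searrow\tau_0$ by \eqref{eq:T}. For a test function $\psi(\xi)\ge0$, the inequality $\nu\ge0$ therefore implies
\[
\int\psi V(\tau_1)\le\int\psi V(\tau_0)+\int_{\tau_0}^{\tau_1}\!\!\int\psi''Q
\]
for almost all $\tau_1>\tau_0$, whenever $\tau_0$ is a Lebesgue point of $\int\psi V$. This is \eqref{eq:K}.
\end{proof}

\subsection{Continuity and verification of the limit dynamics}\label{sec:limit}

\begin{theorem}[limit dynamics along subsequences]\label{thm:limit}
Every limit from Lemma~\ref{lem:compact} is a hysteretic solution with data $(U_0,\la_0)$. If $P_0$ is Lipschitz with constant $\alpha$, then so is $P(\tau)$ for all $\tau>0$.
\end{theorem}

\begin{proof}
It remains to prove continuity, the Lipschitz bound, and the relay rule.

\step{An interaction functional}
Let $\alpha>0$, $\eta\ge0$ and $\kappa\in\R$. Put $k_1=\kappa+\eta-\alpha\xi$ and $k_2=\kappa-\alpha\xi$, and
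\[
V_1=(U-b(k_1,\la))^+,\quad Q_1=(P-k_1)^+,\qquad V_2=(U-b(k_2,\la))^-,\quad Q_2=(P-k_2)^- .
\]
Then $V_i>0$ is equivalent to $Q_i>0$. We consider
\[
\mathcal I(\tau)=\iint_{x<y}V_1(\tau,x)\,V_2(\tau,y)\dd x\dd y .
\]
Since $|P|\le M$, the integrand vanishes unless $x$ and $y$ lie in a fixed interval of length at most $2M/\alpha$. We mollify \eqref{eq:K} in space and time, apply the product rule, and remove the mollification, which is possible because $\partial_\xi Q_i\in L^2_\loc$. This yields
\[
\frac{\mathrm d\mathcal I}{\mathrm d\tau}\le\int_\R\big(V_2\,\partial_\xi Q_1-V_1\,\partial_\xi Q_2\big)\dd\xi=0 .
\]
The integral vanishes because $k_2\le k_1$, so that $Q_1=0$ where $V_2>0$ and $Q_2=0$ where $V_1>0$.

\step{Continuity}
For almost every $\tau_1>0$, the function $P(\tau_1)$ is continuous and $\tau_1$ is a Lebesgue point of $\mathcal I$ for all rational parameters. Given a compact interval $I$ and a rational $\eta>0$, choose a rational $\alpha\ge2M$ such that
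\begin{equation}\label{eq:modulus}
P(\tau,x)-P(\tau,y)\le\eta+\alpha(y-x)\qquad\text{for }x<y
\end{equation}
holds at $\tau=\tau_1$ in the $1$-neighbourhood of $I$. Then \eqref{eq:modulus} holds in $I$ for almost all $\tau>\tau_1$. Indeed, a violation would give a rational $\kappa$ with $\mathcal I(\tau)>0$, whereas $\mathcal I(\tau_1)=0$ for this $\kappa$. By reflection, the functions $P(\tau,\cdot)$ are locally equicontinuous for almost all $\tau>\tau_1$. Now \eqref{eq:moll} shows that $P$ is, up to a null set, a locally uniform limit of the continuous functions $\pi(\varrho_r*U,\varrho_r*\la)$. Hence $P$ is continuous for $\tau>0$.

If $P_0$ is Lipschitz with constant $\alpha>0$, we take $\eta=0$. By Lemma~\ref{lem:trace}, $\mathcal I$ tends to $0$ along a sequence of times $\tau\to0$. So $\mathcal I\equiv0$ for every $\kappa$, which together with a reflection gives the Lipschitz bound.

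\step{Relay rule}
We let $k\nearrow p^*$ in \eqref{eq:K} with the lower sign and add the equation for $U$. This gives
\[
\partial_\tau\big((u^\#-u_*)\la+(U-u^\#)^+\big)\le\partial_\xi^2(P-p^*)^+ .
\]
For $0<\tau_0<\tau_1$, the function $w=\int_{\tau_0}^{\tau_1}(P-p^*)^+\dd\tau$ therefore satisfies
\[
w''\ge\Big[(u^\#-u_*)\la+(U-u^\#)^+\Big]_{\tau_0}^{\tau_1}.
\]
In particular $w$ is semiconvex, so the absolutely continuous part of $w''$ vanishes almost everywhere on $\{w=0\}$. On this set we have $U\le u^\#$ at both times. Hence $\la(\tau_1,\xi)\le\la(\tau_0,\xi)$ for almost all $\xi$ with $P(\cdot,\xi)\le p^*$ on $[\tau_0,\tau_1]$. By symmetry, the opposite inequality holds where $P(\cdot,\xi)\ge p_*$ on $[\tau_0,\tau_1]$. Using these two facts for rational $\tau_0$, together with admissibility and \eqref{eq:holder}, we obtain \eqref{eq:relay}.
\end{proof}

\subsection{Uniqueness and convergence of the whole family}\label{sec:unique}

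For general potentials we assume that
\begin{equation}\label{eq:BV}
\text{$\beta_\pm(P_0)$ have bounded variation on $\R$,\quad or\quad $\beta_\pm$ are locally Lipschitz on $\R$.}
\end{equation}
The first alternative holds if $P_0$ has finitely many intervals of monotonicity. The second one holds if $\Phi''$ is locally bounded away from $0$ on the stable branches, up to their endpoints.

\begin{lemma}[maximum principle and variation]\label{lem:max}
Let $(P,\la)$ be a Lipschitz solution, $k\in\R$ and $0\le\tau_0<\tau_1$. Every connected component of $\{P>k\}$ or $\{P<k\}$ in $[\tau_0,\tau_1]\times\R$ meets the line $\tau=\tau_0$. If \eqref{eq:BV} holds, the functions $\beta_\pm(P(\tau,\cdot))$ are locally absolutely continuous, and their variation on an interval $I$ tends to $0$ with $|I|$, uniformly in $\tau\ge0$.
\end{lemma}

\begin{proof}
Let $k'\notin\{p_*,p^*\}$ be a constant and $V=(U-b(k',\la))^+$. We first check that $\partial_\tau V\le\partial_\xi^2(P-k')^+$. This is a local statement, and it is trivial where $P<k'$. Where $P>k'$ it follows from the equation, since $b(k',\la)$ is nondecreasing in time there. Near a point with $P=k'$, the phase fraction does not depend on time, and we add the equation to the inequality of Lemma~\ref{lem:kato} with $P_2\equiv k'$.

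Suppose that a component $N$ of $\{P>k\}$ does not meet $\tau=\tau_0$, and let $k'>k$. Then $\ind_NV$ and $\ind_N(P-k')^+$ satisfy the same inequality, and $\ind_NV$ vanishes at $\tau_0$. We test with $1/\cosh\xi$ and use $(P-k')^+\le LV$. Gronwall's lemma gives $P\le k'$ on $N$ for all such $k'$, which is absurd. The set $\{P<k\}$ is treated symmetrically.

Disjoint curves that cross a strip keep their order. As in \cite{Mat82}, the number of sign changes of $P(\tau,\cdot)-k$ is therefore at most the number $N_0(k)$ of sign changes of $P_0-k$. By the coarea formula, the variation of $\beta_\pm(P(\tau,\cdot))$ on a finite union $O$ of intervals is at most
\[
\int_{P(\tau,O)}N_0(k)\,\beta_\pm'(k)\dd k .
\]
Under the first alternative in \eqref{eq:BV} the integrand belongs to $L^1(\R)$, and the claim follows from $|P(\tau,O)|\le\|\partial_\xi P\|_\infty|O|$. Under the second alternative it is obvious.
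\end{proof}

Part (a) of the next theorem adapts the argument of \cite{Hil89,Vis06} to our class of solutions. Part (b) requires a different method.

\begin{theorem}[uniqueness for the limit problem]\label{thm:unique}\hfill
\begin{enumerate}
\item[(a)] If the stable branches are $\Phi'(u)=u\pm1$, there is at most one hysteretic solution with given data.
\item[(b)] Let $\Phi'$ be general, let $\la_0$ be piecewise constant with finitely many jumps, and let $P_0$ be Lipschitz and satisfy \eqref{eq:BV}. Then there is at most one Lipschitz solution. Its phase fraction is piecewise constant, the number of jumps does not increase, and the jumps move along Lipschitz curves. A jump moves only if it enlarges a region with $\la=1$ at $P=p^*$, or a region with $\la=0$ at $P=p_*$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (a)]
For two solutions, $q=P_1-P_2$ and $\Lambda=\la_1-\la_2$ satisfy $\partial_\tau q+2\partial_\tau\Lambda=\partial_\xi^2q$. For $\tau>0$, the function $q$ is continuous and $\partial_\tau\Lambda$ is a Radon measure, since each $\la_i$ is locally monotone in time. We mollify the equation, multiply by a smooth nondecreasing function of the mollified $q$, and remove the mollification. Then we approximate the sign function, once with the value $+1$ and once with the value $-1$ at the origin. Taking the larger of the two resulting measures, we get
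\[
\partial_\xi^2|q|-\partial_\tau|q|\ge2\,\big(\ind_{\{q>0\}}-\ind_{\{q<0\}}\big)\,\partial_\tau\Lambda+2\cdot\ind_{\{q=0\}}|\partial_\tau\Lambda| .
\]
The right-hand side is at least $2\partial_\tau|\Lambda|$. This is clear on $\{q=0\}$. Near a point with $q>0$ we need $\partial_\tau\Lambda^-\le0$. If $P_1>p^*$ or $P_2<p_*$, then $\Lambda^-=0$ locally. Otherwise $P_1>p_*$ and $P_2<p^*$, so $\Lambda$ is locally nondecreasing in time. The case $q<0$ is symmetric.

Thus $\partial_\tau(|q|+2|\Lambda|)\le\partial_\xi^2|q|$. We test with $1/\cosh\xi$ and conclude by Gronwall's lemma and Lemma~\ref{lem:trace}.
\end{proof}

\begin{proof}[Proof of (b)]
Let two Lipschitz solutions be given, with $|\partial_\xi P_i|\le\alpha$. Suppose that they agree at a time $\tau_0\ge0$ at which the phase fraction is piecewise constant with finitely many jumps. We show that for a short time afterwards they agree, and that the phase fraction keeps its values and its number of jumps. This suffices, because equality of the solutions and an upper bound on the number of jumps are preserved under limits in $L^1_\loc$.

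\step{Local structure}
Consider one of the solutions, and a maximal interval $J$ on which $\la(\tau_0)<1$. There $P(\tau_0)\le p^*$. By Lemma~\ref{lem:max}, the points of $J$ at which $P$ exceeds $p^*$ during $[\tau_0,\tau]$ form at most two intervals, attached to the finite endpoints of $J$. These intervals shrink to the endpoints as $\tau\searrow\tau_0$, since otherwise \eqref{eq:relay} would contradict the continuity of $\la$. The same holds with $\la>0$ and $p_*$.

We call a jump point $x$ \emph{active} if $P(\tau_0,x)=p^*$ and one adjacent value of $\la(\tau_0)$ is $1$, or if $P(\tau_0,x)=p_*$ and one adjacent value is $0$. For a short time, $\la$ changes only near the active points. By symmetry we consider an active point $x$ with $P(\tau_0,x)=p^*$, with the value $1$ on the left and a value $\la_r<1$ on the right. Near $(\tau_0,x)$ we have $P>p_*$. Hence the jump follows a continuous nondecreasing curve $X$ with
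\begin{equation}\label{eq:front}
P(\tau,X(\tau))\le p^*,\qquad\text{with equality on the support of }\mathrm dX .
\end{equation}

Put $\ell=(1-\la_r)(u^\#-u_*)$. In a small neighbourhood of $(\tau_0,x)$ we have $|U-B(p^*,\la)|\le\ell/12$. Let $\tau_1<\tau_2$ and $d=X(\tau_2)-X(\tau_1)>0$. We test the equation with the trapezoidal function that equals $1$ on $[X(\tau_1),X(\tau_2)]$ and has slopes $\pm1/d$. This gives $\ell d/2\le2\alpha(\tau_2-\tau_1)$, so $X$ is Lipschitz with constant $4\alpha/\ell$.

\step{Comoving frames}
Let $X_1,X_2$ be the curves of the two solutions that start at $x$, and set $\hat U_i(\tau,y)=U_i(\tau,X_i(\tau)+y)$, and likewise $\hat P_i$. In these frames both solutions have the same phase fraction near $y=0$, and it does not depend on time. Let $g_i$ be the absolutely continuous part of $\partial_y\hat U_i$. By Lemma~\ref{lem:max} we can fix $\rho>0$ so small that the intervals $[x-6\rho,x+6\rho]$ around the jump points are disjoint and
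\begin{equation}\label{eq:small}
\int_{-5\rho}^{5\rho}\big(|g_1|+|g_2|\big)\dd y\le\ell/2 .
\end{equation}
We restrict time so that $|X_i-x|\le\rho/4$. By \eqref{eq:front}, $\hat U_i$ jumps by $-\ell$ at $y=0$ whenever $\dot X_i>0$. The differences $w=\hat U_1-\hat U_2$, $q=\hat P_1-\hat P_2$ and $Z=X_1-X_2$ therefore satisfy
\begin{equation}\label{eq:w}
\partial_\tau w=\partial_y^2q+f-\ell\dot Z\,\delta_0,\qquad f=\dot X_1g_1-\dot X_2g_2 .
\end{equation}
With $m=\min\{\dot X_1,\dot X_2\}$ we have $|f-m\,\partial_yw|\le|\dot Z|(|g_1|+|g_2|)$ for $y\ne0$. Lemma~\ref{lem:kato} thus gives
\begin{equation}\label{eq:absw}
\partial_\tau|w|\le\partial_y^2|q|+m\,\partial_y|w|+|\dot Z|\big(|g_1|+|g_2|\big)\qquad\text{for }y\ne0 .
\end{equation}

\step{Dissipation at the interface}
Let $\Theta_\sigma(y)=(1-|y|/\sigma)^+$ and
\[
F_\sigma(\tau)=\sigma^{-1}\big(q(\tau,\sigma)+q(\tau,-\sigma)-2q(\tau,0)\big).
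\]
We have $|F_\sigma|\le4\alpha$, and testing \eqref{eq:w} with $\Theta_\sigma$ shows that $F_\sigma\to\ell\dot Z$ weakly$*$ in $L^\infty$ as $\sigma\to0$. By \eqref{eq:front}, $\dot Z>0$ implies $q(\tau,0)\ge0$, and $\dot Z<0$ implies $q(\tau,0)\le0$. So there is a measurable $\vartheta(\tau)$ in the subdifferential of $|\cdot|$ at $q(\tau,0)$ such that $\vartheta\dot Z=|\dot Z|$. By convexity,
\[
\sigma^{-1}\big(|q(\tau,\sigma)|+|q(\tau,-\sigma)|-2|q(\tau,0)|\big)\ge\vartheta F_\sigma .
\]

Let $\psi$ be a cutoff that equals $1$ for $|y|\le4\rho$ and vanishes for $|y|\ge5\rho$. We test \eqref{eq:absw} with $\psi-\Theta_\sigma$ and let $\sigma\to0$. The last inequality produces the term $-\ell|\dot Z|$. The drift produces no boundary term, because $m>0$ implies $\hat P_1=\hat P_2=p^*$ at $y=0$ and hence $w(\tau,0\pm)=0$. With \eqref{eq:small} and $|q|\le L|w|$ we arrive at
\begin{equation}\label{eq:inner}
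\frac{\mathrm d}{\mathrm d\tau}\int\psi|w|\dd y+\frac\ell2|\dot Z|\le C\int_{4\rho\le|y|\le5\rho}|w|\dd y .
\end{equation}

\step{Patching}
Let $\omega\ge0$ be a smooth weight that vanishes within distance $\rho$ of the active points, and equals $1/\cosh\xi$ at distance at least $2\rho$ from them. On its support the two phase fractions agree and do not depend on time. So Lemma~\ref{lem:kato} gives
\begin{equation}\label{eq:outer}
\frac{\mathrm d}{\mathrm d\tau}\int\omega|U_1-U_2|\dd\xi\le L\int|\omega''|\,|U_1-U_2|\dd\xi .
\end{equation}
We now sum over the active points and define
\[
\mathcal E(\tau)=\int\omega|U_1-U_2|\dd\xi+\sum_x\Big(\int\psi|w|\dd y+\frac\ell2\int_{\tau_0}^\tau|\dot Z|\dd s\Big).
\]
Since $U_2(\tau)$ has locally bounded variation, the functions $w$ and $(U_1-U_2)(\tau,X_1+\cdot)$ differ by at most $C|Z|$ in $L^1(-5\rho,5\rho)$. Moreover, $\omega$ is bounded below on the region that corresponds to the right-hand side of \eqref{eq:inner}, and $\psi=1$ on the region where $|\omega''|\le\omega$ may fail. The right-hand sides of \eqref{eq:inner} and \eqref{eq:outer} are therefore bounded by $C\mathcal E$. Since $\mathcal E(\tau_0)=0$, Gronwall's lemma gives $\mathcal E\equiv0$. This proves uniqueness, and the first step gives the description of the interfaces.
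\end{proof}

Combining Theorems~\ref{thm:limit} and \ref{thm:unique}, we obtain the convergence result.

\begin{corollary}[convergence of the whole family]
Suppose that Assumptions~\ref{ass:phi} and \ref{ass:data} hold, together with the hypotheses of either part of Theorem~\ref{thm:unique}. Then \eqref{eq:conv} holds for the whole family $\eps\to0$, and the limit is the unique solution from that theorem. The Young measure generated by $U_\eps$ is
\[
(1-\la)\,\delta_{\beta_-(P)}+\la\,\delta_{\beta_+(P)} .
\]
If $\la_0$ takes only the values $0$ and $1$, then so does $\la$, and $U_\eps$ and $\la_\eps$ converge strongly in $L^1_\loc$.
\end{corollary}

\appendix
\section{Kato's inequality for a fixed phase fraction}\label{sec:kato}

The following estimate is a variant of the $L^1$-contraction in \cite{Ott96}. We include the argument because the nonlinearity depends on $\xi$. Here $\sgn0=0$.

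\begin{lemma}[Kato inequality]\label{lem:kato}
Let $O$ be an open rectangle and let $\Lambda=\Lambda(\xi)\in[0,1]$ be measurable. For $i=1,2$, let $P_i$ be bounded with $\partial_\xi P_i\in L^2(O)$ and $(P_i,\Lambda)$ admissible. Suppose that $U_i=B(P_i,\Lambda)$ solves $\partial_\tau U_i=\partial_\xi^2P_i+f_i$ with $f_i\in L^1(O)$. Then
\[
\partial_\tau|U_1-U_2|\le\partial_\xi^2|P_1-P_2|+\sgn(U_1-U_2)(f_1-f_2)+\ind_{\{U_1=U_2\}}|f_1-f_2|\qquad\text{in }O.
\]
\end{lemma}

\begin{proof}
Let $\gamma$ be an odd nondecreasing Lipschitz approximation of the sign function with $|\gamma|\le1$, and put
\[
\mathcal B(p,k)=\int_k^p\gamma(r-k)\,\partial_rB(r,\Lambda)\dd r .
\]
The difference $\mathcal B(p,k)-\mathcal B(p',k)$ lies between the products of $B(p,\Lambda)-B(p',\Lambda)$ with $\gamma(p'-k)$ and with $\gamma(p-k)$. Taking difference quotients in time as in \cite{AL83}, we obtain for every $k\in H^1$ that depends only on $\xi$
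\[
\partial_\tau\mathcal B(P_i,k)=\partial_\xi\big(\gamma(P_i-k)\,\partial_\xi P_i\big)-\gamma'(P_i-k)\,\partial_\xi(P_i-k)\,\partial_\xi P_i+\gamma(P_i-k)f_i .
\]
We use this for $P_1(\tau)$ with $k=P_2(\tau')$ and for $P_2(\tau')$ with $k=P_1(\tau)$, test with $\psi(\tau,\xi)\varrho_r(\tau-\tau')$ for $\psi\ge0$, and add. With $q=P_1(\tau)-P_2(\tau')$, the terms containing $\gamma'$ combine to $-\gamma'(q)(\partial_\xi q)^2\le0$. As $\gamma\to\sgn$, both functions $\mathcal B$ converge to $|U_1(\tau)-U_2(\tau')|$. The claim follows as $r\to0$, since $P_1-P_2$ and $U_1-U_2$ have the same sign.
\end{proof}

\end{document}
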